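# Extremal deviations in hashing: from linear to quadratic probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the total displacement in hash tables with arbitrary probe offsets. In tables of prime size, at every load, we prove that linear probing has the heaviest upper tail, on the logarithmic scale, among all rotation-invariant schemes. The rate functions of Klein, Lagnoux and Petit are thus sharp universal bounds. This fails for composite sizes. For every fixed offset sequence and every load $\mu<1$, we prove a central limit theorem and moderate deviations. For quadratic probing, we determine the upper deviations between the scales $m^{1/2}$ and $m^{2-\gamma}$, where $m$ is the table size. Beyond a transition at $m^{2/3}\log^{1/3}m$, an excess $z$ has probability $\exp(-(1+o(1))\sqrt{2\log(1/\mu)\,z\log z})$, and no fixed offset sequence has a lighter tail.

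## 1 Introduction

Open addressing has been used since the 1950s to store $n$ keys in $m$ cells. A key with hash address $h$ tries the cells $h,h+r_1,h+r_2,\dots$ modulo $m$ and takes the first empty one. Its number of failed attempts is its *displacement*, and the *total displacement* $d_{m,n}$ measures the cost of building the table. The choice $r_i=i$ is linear probing. The choice $r_i=i^2$, proposed by Maurer [12], is quadratic probing.

Linear probing is exactly solvable. Knuth computed the mean cost (see [10]), and the limit distributions were found by Flajolet, Poblete and Viola [3] and by Janson [7]. Klein, Lagnoux and Petit [8] obtained the moderate and large deviations in full and sparse tables. In the sparse case they cut the table into blocks, which are independent given their total length, and adapt Nagaev's work [13] on Weibull-like tails.

General offsets admit no such blocks, and even the mean was bounded only recently. Kuszmaul and Xi [11] proved that the expected insertion time is bounded at loads below $0.089$, a range enlarged in [4]. At load $1-\varepsilon$, Hu, Kuszmaul, Liang, Walzer, Yu and Zhou [6] obtained the bound $\varepsilon^{-1-o(1)}$ for quadratic probing. Guo, Pettie and Wan [5] obtained $1+2\varepsilon^{-2}$ for all fixed offsets, which is within a factor $4$ of linear probing. These results concern a single insertion. To our knowledge, no limit law or deviation rate was known for the total displacement of quadratic probing.

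In this paper, we develop a deviation theory that does not use blocks, and we identify its two extreme cases. Linear probing has the heaviest upper tail in tables of prime size. Quadratic probing has the lightest among fixed offsets, with a speed different from that in [8].

The comparison with linear probing combines an exponential inequality for Poisson processes, Pollard's theorem on sumsets [15], and a greedy encoding in the spirit of Kleitman and Winston [9]. The simplest case of the exponential inequality essentially recovers the occupation bound of [5]. From [6] we borrow the use of Harris's inequality and of the divisor bound. The tilt that yields the constant $q(\mu)$ below is the one used for areas of excursions in [2, 14].

Section 2 contains the statements, and Section 3 proves the comparison with linear probing. Section 4 collects estimates for sparse tables, which are combined in Section 5.

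## 2 Setting and main results

### 2.1 Model

An *offset sequence* is an enumeration $r_0=0,r_1,\dots,r_{m-1}$ of $\mathbb Z_m$. A *scheme* is a probability law on offset sequences. Each key $i=1,\dots,n$, where $n\le m$, receives a uniform address $h_i\in\mathbb Z_m$ and an offset sequence drawn from the scheme, all independently. In turn, key $i$ occupies the cell $h_i+r_{D_i}$, where $D_i$ is the least index for which this cell is empty. We write $O_i$ for the occupied set after $i$ keys, and
$$d_{m,n}=D_1+\dots+D_n .$$
For linear probing we write $d^{\rm lin}_{m,n}$. Double hashing and uniform hashing are also schemes in this sense.

A scheme has *fixed offsets* if its law is a point mass. It is *quadratic* if moreover $r_i\equiv\pi(i)\pmod m$ for $i<m/2$, where $\pi$ is an integer-valued polynomial of degree two that does not depend on $m$, with $\pi(0)=0$. The usual examples are $\pi(i)=i^2$ for $m$ prime and $\pi(i)=i(i+1)/2$ for $m$ a power of two.

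For example, take $m=7$ and offsets $0,1,4,2,\dots$ The addresses $(0,0,0,1)$ give the displacements $0,1,2,1$, whereas $(1,0,0,0)$ give $0,0,2,3$. So, unlike in linear probing, the total depends on the order of arrival.

### 2.2 Deviations at all loads

**Theorem 1 (Comparison with linear probing).** *For every $\eta\in(0,1/2)$ there is $m_0$ with the following property. For every prime $m\ge m_0$, every $n\le m$, every scheme and every*
$$z\ge(\log m)^{12}\min\Big(\frac{m^2}{m-n},\,m^{3/2}\Big),$$
*we have*
$$\mathbb P(d_{m,n}\ge z)\le\mathbb P\big(d^{\rm lin}_{m,n}\ge(1-\eta)z\big)^{1-\eta}.$$

For $n\ge m/2$, the minimum above is the order of $\mathbb E d^{\rm lin}_{m,n}$. The theorem thus applies from a polylogarithmic factor above that mean.

The rate functions of [8] can be written as follows:
$$\kappa(\mu)=\mu-1-\log\mu,\qquad J(\delta)=\sup_{v>0}\Big[v\big(\tfrac12+\delta\big)-\log\frac{e^v-1}{v}\Big],\qquad q(\mu)=\inf_{0<\delta<1/2}\frac{\kappa(\mu)+J(\delta)}{\sqrt\delta}.$$
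For linear probing, the two bounds below are limits [8, Theorems 2 and 3]. Theorem 1 extends them to all schemes.

**Corollary 2 (Full tables).** *Let $m\to\infty$ along primes, with arbitrary schemes. Then*
$$\limsup m^{3-2\alpha}\log\mathbb P(d_{m,m}\ge\delta m^\alpha)\le-6\delta^2\qquad(3/2<\alpha<2,\ \delta>0),$$
$$\limsup m^{-1}\log\mathbb P(d_{m,m}\ge\delta m^2)\le-J(\delta)\qquad(0<\delta<1/2).$$

**Remark 3.** Primality cannot be dropped from Theorem 1. Let $m=2^{4k}$ and $n/m\to\mu<1$, and let the offsets list first the subgroup of order $\ell=2^{3k}$. If at least $(1+y)\ell$ keys hash into this subgroup, then $d_{m,n}\ge z:=y\ell^2$. This binomial event has probability $e^{-(\tilde q+o(1))\sqrt z}$, where
$$\tilde q=y^{-1/2}\Big[(1+y)\log\frac{1+y}{\mu}-1-y+\mu\Big].$$
For linear probing the constant is $q(\mu)$ [8, Theorem 9]. With $y=(1-\mu)/3$, formula (9) below gives $\tilde q/q(\mu)\to2\sqrt2/3<1$ as $\mu\to1$.

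### 2.3 Deviations in sparse tables

Here $m\to\infty$ and $n/m\to\mu\in(0,1)$. The offsets are fixed, but may depend arbitrarily on $m$. We write $d=d_{m,n}$ and $V=\operatorname{Var}d$, and we let $\gamma>0$ be any constant.

**Theorem 4 (Standard deviations).** *The variance $V$ is of order $m$, and $(d-\mathbb Ed)/\sqrt V$ converges in distribution to $\mathcal N(0,1)$.*

**Theorem 5 (Moderate deviations).** *If $\sqrt m\ll z\le m^{1-\gamma}$, then*
$$\log\mathbb P(d-\mathbb Ed\le-z)\sim-\frac{z^2}{2V}.$$
*If $\sqrt m\ll z\ll m^{2/3}$, the same holds for $\log\mathbb P(d-\mathbb Ed\ge z)$.*

To describe larger deviations, set
$$g_{\rm lin}=q(\mu)\sqrt z,\qquad g_{\rm quad}=\sqrt{2\log(1/\mu)\,z\log z},\qquad I(z,g)=\min_{0\le t\le1}\Big[\frac{(1-t)^2z^2}{2V}+g\sqrt t\Big].$$

**Theorem 6 (Upper deviations).** *Let $\sqrt m\ll z\le m^{2-\gamma}$.*

*(i) If $m$ is prime, then $-\log\mathbb P(d-\mathbb Ed\ge z)\ge(1-o(1))\,I(z,g_{\rm lin})$.*

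*(ii) For any $m$, $-\log\mathbb P(d-\mathbb Ed\ge z)\le(1+o(1))\,I(z,g_{\rm quad})$.*

*(iii) For quadratic schemes, $-\log\mathbb P(d-\mathbb Ed\ge z)\sim I(z,g_{\rm quad})$.*

By [8, Theorem 9], linear probing attains (i) for $z=ym^\alpha$ with $1/2<\alpha<2$. So both bounds are sharp. For $z\gg m^{2/3}\log^{1/3}m$ they do not involve $V$, and reduce to $g_{\rm lin}$ and $g_{\rm quad}$.

**Remark 7.** The rate $g_{\rm quad}$ is realized in two stages. First, about $\sqrt{z\log z}$ initial cells of one probe sequence become occupied. Then about $\sqrt{z/\log z}$ keys hash to its origin, and each passes all these cells.

We do not compare the means of different schemes. Nor do we treat lower deviations of order $m$, or the exact rate of quadratic probing at the scale $m^2$.

## 3 Proofs: all loads

Throughout, $m$ is large, and $c,C$ denote positive constants that may change from line to line. In this section they are absolute. Set $R_j=\{r_0,\dots,r_{j-1}\}$, with $R_j=\mathbb Z_m$ for $j>m$. For $j\le m$, we call $a+R_j$ the *path* of origin $a$ and length $j$.

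### 3.1 Poisson tables

A key that meets a full table is discarded and given displacement $m$. The first lemma is well known; see [5, 6].

**Lemma 8.** *Insert one extra key anywhere in a sequence of keys. At each later stage, the occupied set is the old one together with at most one more cell. No displacement decreases.*

*Proof.* Let $x$ be the extra cell. A key that did not land on $x$ behaves as before. A key that did moves on to its next empty cell, if there is one, and this becomes the extra cell. ∎

Cut $(0,1]$ into $m^3$ equal *slots*, and give each slot an independent offset sequence drawn from the scheme. In the *Poisson table*, the keys are the points $(\tau,h)$ of a Poisson process on $(0,1]\times\mathbb Z_m$ with bounded intensity $\nu(\tau,h)\,d\tau$. A key arrives at time $\tau$, has address $h$, and uses the offsets of its slot. Let $O(\tau)$ be the occupied set at time $\tau$. The symbols $\mathbb P_\nu$ and $\mathbb E_\nu$ are conditional on the offsets of the slots.

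For a constant intensity $\lambda$, rotation invariance gives $\mathbb P_\lambda(x\in O(\tau))\le\lambda\tau$. By Lemma 8, if $\nu\ge\lambda$, then
$$\mathbb E_\nu|O(\tau)\cap S|\le\lambda\tau|S|+\int_0^\tau\sum_h(\nu-\lambda).\tag{1}$$

**Lemma 9.** *Let $X_1,\dots,X_\ell$ be bounded functions of the Poisson process. Assume that adding a point increases each of them by an amount in $[0,1]$. For $\theta>0$, set $\beta_y=e^{\theta(\ell-y)}(e^\theta-1)/\theta$. Then*
$$\log\mathbb E_\nu\exp\Big(\theta\sum_yX_y\Big)\le\theta\sum_y\mathbb E_{\beta_y\nu}X_y .$$

*Proof.* Let $Y_y(\tau)$ be the expectation of $X_y$ when the points up to time $\tau$ are kept and the later ones are resampled with intensity $\beta_y\nu$. A point at $(\tau,h)$ makes $Y_y$ jump by some $\xi_y(\tau,h)\in[0,1]$. Between points, $Y_y$ has derivative $-\beta_y\sum_h\nu\xi_y$. So, under $\mathbb P_\nu$, the bounded process $Z=\exp(\theta\sum_yY_y)$ has drift
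$$Z\sum_h\nu\Big(e^{\theta\sum_y\xi_y}-1-\theta\sum_y\beta_y\xi_y\Big).$$
This is nonpositive, because
$$e^{\theta\sum_y\xi_y}-1=\sum_y e^{\theta\sum_{y'>y}\xi_{y'}}(e^{\theta\xi_y}-1)\le\sum_ye^{\theta(\ell-y)}(e^\theta-1)\xi_y .$$
Hence $\mathbb E_\nu Z(1)\le Z(0)$, which is the claim. ∎

For $\lambda<1$, take $\ell=1$, $X_1=|O(1)\cap S|$ and $\theta=\log(1/\lambda)$. Markov's inequality and (1) give
$$\mathbb P_\lambda\big(|S\setminus O(1)|\le k\big)\le\lambda^{-k}e^{-\kappa(\lambda)|S|}.\tag{2}$$

### 3.2 Cores

A *$t$-core* is a set $A$ that is a union of at most $|A|/t$ paths, each built from the offsets of one of the keys. Set $t_\varepsilon=\lceil20\varepsilon^{-2}\log m\rceil$.

**Lemma 10.** *Let $1/m\le\varepsilon<1$, $n\le(1-\varepsilon)m$ and $\sigma\ge\log^2m$.*

*(i) With probability at least $1-e^{-\sigma}$, every $t_\varepsilon$-core in $O_n$ has size less than $8\sigma/\varepsilon^2$. In that case all $D_i<8\sigma/\varepsilon^2$.*

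*(ii) With probability at least $1-me^{-\sigma}$, apart from at most $200\sigma/\varepsilon$ exceptions, the displacements are less than $2t_\varepsilon$ and have sum at most $Cm\log m/\varepsilon$.*

*Proof.* (i) With probability at least $1/3$, the Poisson table of intensity $n/m$ has at least $n$ keys, all in distinct slots. Given this, its first $n$ keys follow the original model. The slots define at most $m^5$ paths, hence at most $m^{5\ell/t_\varepsilon}\le e^{\varepsilon^2\ell/4}$ cores of size $\ell$. Since $\kappa(n/m)\ge\varepsilon^2/2$, inequality (2) bounds the failure probability by $3me^{-2\sigma}$. For the last assertion, a path of length at least $t_\varepsilon$ is itself a core.

(ii) For $\rho\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}\cap(0,1)$, consider the keys with $(1-2\rho)m<i\le(1-\rho)m$. There are at most $2\rho m$ of them. For such a key, run through the paths of length $2t_\rho$, built from its offsets, that lie in $O_{i-1}$. Keep a path whenever it brings at least $t_\rho$ new cells. The union $A$ of the kept paths is a $t_\rho$-core, and every path considered has more than $t_\rho$ cells in $A$. Counting incidences shows that these paths have at most $2|A|$ origins.

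So, as long as the conclusion of (i) holds with $\rho$ in place of $\varepsilon$, the event $D_i\ge2t_\rho$ has conditional probability at most $16\sigma/(\rho^2m)$ given the past. A binomial variable of mean at most $32\sigma/\rho$ exceeds $100\sigma/\rho$ with probability at most $e^{-\sigma}$. The other keys of this group contribute at most $4\rho mt_\rho$. It remains to sum over $\rho$. ∎

### 3.3 A comparison inequality

Let $N_y$ be the number of addresses in $\{1,\dots,y\}$, and let $W_\ell=\sum_{y=1}^\ell(N_y-y)$. In linear probing, at least $N_y-y$ keys move past the cell $y$. Therefore
$$d^{\rm lin}_{m,n}\ge W_\ell,\qquad\mathbb Ee^{\theta W_\ell}=e^{-\theta\ell(\ell+1)/2}\Big(1+\frac{\Psi_\ell}m\Big)^n,\qquad\text{where }\Psi_\ell=\sum_{u=1}^\ell(e^{\theta u}-1).\tag{3}$$

We use Pollard's theorem [15]. Let $m$ be prime, let $H,R\subset\mathbb Z_m$, and let $N_{H,R}(x)$ count the pairs in $H\times R$ with sum $x$. For every integer $1\le p\le\min(|H|,|R|)$,
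$$\sum_x\min\big(p,N_{H,R}(x)\big)\ge p\min(m,|H|+|R|-p).$$

**Proposition 11.** *Let $m$ be prime and $z>0$. Let $b\le L\le m$ be positive integers with $t:=\lfloor b^2/(16L)\rfloor\ge1$. Let $\mathcal E$ be the event that $\sum_i(D_i-b)_+\ge z$ and that $O_n$ contains no $t$-core of size greater than $L$. Then*
$$\mathbb P(\mathcal E)\le m^{C(L/b)^2}\max_{1\le\ell\le L}\inf_{\theta>0}e^{-\theta z}\,\mathbb Ee^{\theta W_\ell}\le2m^{C(L/b)^2}\,\mathbb P\Big(d^{\rm lin}_{m,n}\ge z-4\sqrt{L(z+L^2)}\Big).$$

*Proof.* **Encoding.** Realize the model as a Poisson table of constant intensity, conditioned to have $n$ keys in distinct slots. Given that there are $n$ keys, their slots are distinct with probability at least $1/2$.

Run through the keys in order. Select key $i$ if its path $h_i+R_{D_i}$ has at least $t$ cells outside the paths already selected. The union $A$ of the selected paths is a $t$-core, so $1\le|A|\le L$ on $\mathcal E$. Let $x_0$ be the cell taken by key $n$. It lies on none of the paths $h_i+R_{D_i}$.

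The *record* consists of $x_0$ and of the slot, origin and length of each selected path. There are at most $m(m^5+1)^{L/t}\le m^{C(L/b)^2}$ records. Fix one, together with the offsets of the slots.

List $A=\{a_1,\dots,a_\ell\}$ in order of appearance, and let $\tau_y$ be the left end of the slot in which $a_y$ appears. Set
$$A_\tau=\{a_y:\tau_y<\tau\},\qquad X_y=|O(\tau_y)\cap\{a_1,\dots,a_y\}|.$$
Using the offsets in force at time $\tau$, define
$$H_j(\tau)=\{h:\ |(h+R_j)\setminus A_\tau|<t,\ x_0\notin h+R_j\}.$$
These sets decrease with $j$. Let $f(\tau,h)$ be the number of integers $u\ge1$ with $h\in H_{b+u}(\tau)$. The function $f$ is determined by the record. If $\mathcal E$ occurs with this record, then
$$X_y=y\ \text{ for all }y,\qquad\sum_{\text{keys}}f(\tau,h)\ge z.\tag{4}$$

**Rearrangement.** We claim that
$$|H_{b+u}(\tau)|\le(|A_\tau|-u)_+\qquad(u\ge1).\tag{5}$$
Put $j=b+u$, $H=H_j(\tau)$ and $p=\lceil b/2\rceil$, and assume $H\ne\emptyset$. Note that $b\ge16$ and $t\le b/16$. We have $|A_\tau|\ge j-t$, which proves (5) if $|H|<p$.

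Suppose $|H|\ge p$. Counting incidences gives $(j-t)|H|\le j|A_\tau|$, so $|H|\le2L$. Avoiding $x_0$ forces $|H|\le m-j$. Pollard's theorem now gives
$$p(|H|+j-p)\le p|A_\tau|+t|H|.$$
Hence $|H|\le|A_\tau|-j+p+2tL/p\le|A_\tau|-u$, as claimed.

By (5), for $\theta>0$,
$$\Phi(\tau):=\sum_h(e^{\theta f(\tau,h)}-1)\le\Psi_{|A_\tau|}.$$

**Exponential moment.** Under $\mathbb P_\lambda$, the weight $e^{\theta\sum f}$ has mean $\exp(\lambda\int\Phi)$ and changes the intensity to $\lambda e^{\theta f}$. Lemma 9 and (1) therefore give
$$\log\mathbb E_\lambda\exp\Big(\theta\sum_{\text{keys}}f+\theta\sum_yX_y\Big)\le\lambda\int_0^1\Big[\Phi(\tau)+\sum_{y>|A_\tau|}\theta\beta_y\big(y+\Phi(\tau)\big)\Big]d\tau .$$
With $k=|A_\tau|$, the bracket is at most
$$e^{\theta(\ell-k)}\Psi_k+\sum_{y>k}y\big(e^{\theta(\ell-y+1)}-e^{\theta(\ell-y)}\big)=e^{\theta(\ell-k)}\Psi_k+k(e^{\theta(\ell-k)}-1)+\Psi_{\ell-k}=\Psi_\ell .$$
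The times $\tau_y$ have disappeared from the bound. Given that there are $n$ keys, the event (4) thus has probability at most
$$e^{-\theta z-\theta\ell(\ell+1)/2}\,e^{\lambda(\Psi_\ell+m)}\,\frac{n!}{(\lambda m)^n}.$$
This conditional probability does not depend on $\lambda$. Choosing $\lambda=n/(m+\Psi_\ell)$ and using (3) bounds it by $e\sqrt n\,e^{-\theta z}\mathbb Ee^{\theta W_\ell}$. Summing over the records proves the first inequality.

**Return to linear probing.** Put $v=\sqrt{L(z+L^2)}$ and fix $\ell\le L$. We may assume $4v<z\le\max W_\ell$, since otherwise the last probability in the statement is $1$ or the infimum is $0$. As $\mathbb EW_\ell\le0$, some tilt $e^{\theta W_\ell}$ with $\theta>0$ gives $W_\ell$ the mean $z-2v$.

Under this tilt, $W_\ell+\ell(\ell+1)/2$ is a sum of independent variables in $[0,\ell]$. Its variance is at most $\ell$ times its mean, hence at most $v^2$. By Chebyshev's inequality, $[z-4v,z]$ has tilted probability at least $3/4$. So
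$$\mathbb P(W_\ell\ge z-4v)\ge\tfrac34e^{-\theta z}\,\mathbb Ee^{\theta W_\ell},$$
and (3) concludes the proof. ∎

### 3.4 Comparison with linear probing – Theorem 1

We may assume $z\le n(n-1)/2$. Set
$$\varepsilon=\max\Big(1-\frac nm,\frac z{4m^2}\Big),\qquad\Lambda=\sqrt{\frac z{4\varepsilon}}\le m,\qquad s=\varepsilon^2\Lambda .$$
The hypothesis gives $\varepsilon z\ge m\log^{12}m$, so $s=\varepsilon z/(4\Lambda)\ge\frac14\log^{12}m$.

Lemma 10 applies to the keys $i\le(1-\varepsilon)m$. Call the other keys *late*. Late keys exist only if $\varepsilon=z/(4m^2)$. In that case $\Lambda=m$, and there are at most $\varepsilon m+1\le2s/\varepsilon$ of them.

We first show that $P:=\mathbb P(d^{\rm lin}_{m,n}\ge(1-\eta)z)$ satisfies
$$e^{-Cs\log m}\le P\le e^{-s/200}.\tag{6}$$
Apply Lemma 10 with $\sigma=s/100$. Outside an event of probability $(m+1)e^{-\sigma}$, the total displacement is at most
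$$\frac{Cm\log m}\varepsilon+\frac{1600\sigma^2}{\varepsilon^3}+\frac z4+m=(0.29+o(1))z .$$
This gives the upper bound.

For the lower bound, suppose first that $\varepsilon\ge10^{-3}$. It suffices that the first $k$ keys share an address, where $k\le Cs$ is minimal with $k(k-1)/2\ge z$. If $\varepsilon<10^{-3}$, take $\ell=\lfloor\Lambda/2\rfloor$ and $k=\ell+\lceil40\varepsilon\ell\rceil$. The entropy lower bound for binomial probabilities gives $\mathbb P(N_\ell=k)\ge e^{-Cs}/(n+1)$. Given $N_\ell=k$, the variable $W_\ell$ is symmetric about $(k-\ell)(\ell+1)/2\ge z$. This proves (6).

Now take
$$\sigma=s\log^2m,\qquad L=\min\big(m,\lceil8\sigma/\varepsilon^2\rceil\big),\qquad b=\lceil\Lambda/\log^3m\rceil .$$
Then $\Lambda\le L\le9\Lambda\log^2m$ and $t=\lfloor b^2/(16L)\rfloor\ge t_\varepsilon$. Outside an event of probability $(m+1)e^{-\sigma}$, Lemma 10 gives two facts. First, no $t$-core in $O_n$ is larger than $L$; this is trivial if there are late keys, since then $L=m$. Second,
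$$\sum_i\min(D_i,b)\le\frac{Cm\log m+Cb\sigma}\varepsilon\le\frac{Cz}{\log m}.$$
Moreover, $L(z+L^2)\le Cz^2s^{-1}\log^6m=o(z^2)$. Proposition 11 therefore yields
$$\mathbb P(d_{m,n}\ge z)\le(m+1)e^{-s\log^2m}+e^{C\log^{11}m}P.$$
By (6), this is at most $P^{1-\eta}$ for $m\ge m_0(\eta)$. ∎

## 4 Interlude

From now on the offsets are fixed and $n/m\to\mu\in(0,1)$. Constants may depend on $\mu$, on $\gamma$ and, for quadratic schemes, on $\pi$.

### 4.1 Short and long displacements

Let $T=\lceil\log^2m\rceil$, and write $d=F+G$ with
$$F=\sum_{i\le n}\min(D_i,T),\qquad G=G_n=\sum_{i\le n}(D_i-T)_+ .$$
Call an event *increasing* if it is preserved by inserting extra keys. By Lemma 8, $\{G\ge z\}$ and $\{S\subset O_n\}$ are increasing. For an increasing event $\mathcal A$ and constants $\lambda'<\mu<\lambda$, comparing the numbers of keys gives
$$\mathbb P_{\lambda'}(\mathcal A)-e^{-cm}\le\mathbb P(\mathcal A)\le2\,\mathbb P_\lambda(\mathcal A),\tag{7}$$
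where $c$ also depends on $\lambda'$. Together with (2), this gives a constant $\kappa>0$ such that
$$\mathbb P(|S\setminus O_n|\le1)\le Ce^{-\kappa|S|}\quad\text{for all }S.\tag{8}$$
In particular $\mathbb P(G\ne0)\le Cme^{-\kappa T}$, and so $\mathbb EG^2\to0$.

### 4.2 Tail estimates

**Proposition 12 (Tail of $G$).** *Let $m^\gamma\le z\le m^{2-\gamma}$. Then $-\log\mathbb P(G\ge z)$ is*

*(i) at least $c\sqrt z$;*

*(ii) at least $(1-o(1))g_{\rm lin}$ if $m$ is prime;*

*(iii) at most $(1+o(1))g_{\rm quad}$;*

*(iv) at least $(1-o(1))g_{\rm quad}$ for quadratic schemes.*

*Proof of (i)–(iii).* Apply Lemma 10 with $\varepsilon=(1-\mu)/2$, so that $2t_\varepsilon\le T$. We get an event $\Omega_\sigma$ of probability at least $1-(m+1)e^{-\sigma}$. On it, all displacements and all sizes of $t_\varepsilon$-cores in $O_n$ are at most $C\sigma$, and at most $C\sigma$ keys have $D_i>T$. Taking $\sigma=c\sqrt z$ proves (i).

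(ii) Let $u>0$ solve $\mu(e^u-1)=u$, and put $w=u/2-1+\mu>0$. Taking $v=u$ in the definition of $J$ gives $\kappa(\mu)+J(\delta)\ge u\delta+w$. Equality holds at $\delta=w/u$, where $u$ is the maximizer. Hence
$$q(\mu)=2\sqrt{uw}.\tag{9}$$

Take $\sigma=\sqrt z\log m$, $L=\lceil C\sigma\rceil$ and $b=\lceil\sqrt z/\log^2m\rceil$, so that $t\ge t_\varepsilon$. On $\Omega_\sigma\cap\{G\ge z\}$, the event of Proposition 11 occurs at a level $z'=(1-o(1))z$. The prefactor there is $e^{O(\log^7m)}$.

Define $u_m\to u$ and $w_m\to w$ as above, with $n/m$ in place of $\mu$. For $\theta=u_m/\ell$ we have $\Psi_\ell\le\ell(e^{u_m}-1-u_m)/u_m+e^{u_m}$. By (3),
$$\log\big(e^{-\theta z'}\mathbb Ee^{\theta W_\ell}\big)\le-\frac{u_mz'}\ell-w_m\ell+C\le-2\sqrt{u_mw_mz'}+C.$$
This proves (ii).

(iii) Fix $\lambda<\mu$, and set
$$j=\Big\lceil\sqrt{\frac{z\log z}{2\log(1/\mu)}}\Big\rceil,\qquad k=\Big\lceil\frac z{j-T}\Big\rceil .$$
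Harris's inequality for Poisson processes gives $\mathbb P_\lambda(R_j\subset O(1))\ge(\lambda-o(1))^j$. By (7), the first $\lfloor(\lambda+\mu)m/2\rfloor$ keys fill $R_j$ with probability at least $\lambda^{(1+o(1))j}$. Independently, at least $k$ of the remaining keys hash to $0$ with probability $\exp(-(\frac12+o(1))k\log z)$. Together these events force $G\ge z$. Now let $\lambda\uparrow\mu$. ∎

For the rest of this subsection the scheme is quadratic. Let $L\le m/2$, $a\ne0$ in $\mathbb Z_m$, and $\delta>0$. The integers $\pi(i)-\pi(i')\equiv a$ with $i,i'<L$ take $O(1+L^2/m)$ values. These values are nonzero and $O(L^2)$. The number $i-i'$ divides twice the value, and the two together determine $(i,i')$. The divisor bound therefore gives
$$|R_L\cap(a+R_L)|\le C_\delta L^\delta(1+L^2/m).\tag{10}$$
By the Cauchy–Schwarz inequality, $k$ paths of length $L$ with distinct origins then cover at least
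$$c_\delta\min\big(kL,\ L^{-\delta}\min(L^2,m)\big)\quad\text{cells.}\tag{11}$$

**Lemma 13.** *Fix $\lambda\in(0,1)$ and $\gamma\in(0,1/2)$. If $m^\gamma\le j\le m^{1-\gamma}$ and $k=o(j)$, then*
$$\mathbb P_\lambda(|R_j\setminus O(1)|\le k)\le\lambda^{(1-o(1))j}.$$

*Proof.* **A sparse subset.** By (10), each nonzero difference occurs at most $jm^{-\gamma/2}$ times in $R_j$. Apply Markov's inequality at each dyadic distance. This gives $S\subset R_j$ with $|S|=(1-o(1))j$ such that, for all $w\ge1$, each $x\in S$ has at most $2wm^{-\gamma/4}$ other points of $R_j$ within distance $w$.

Let $K$ be a large constant and $B=\{-K^5,\dots,K^5\}$. For large $m$, the sets $x+B$ with $x\in S$ are disjoint.

**Expansion.** A *family* is a set of triples $(x,a,l)$ with $x\in S$, $K\le l<m$ and $a+r_l\in x+B$, in which the points $x$ are distinct and the origins $a$ are distinct. Let $A$ be the union of its paths $a+R_l$. We claim that
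$$|A|\ge c\sum_{(x,a,l)}l^{\gamma/8},\tag{12}$$
with $c$ independent of $K$. For $L$ a power of two, let $k_L$ count the triples with $2L\le l<4L$. It suffices to show that $|A|\ge ck_LL^{\gamma/4}$, since $\sum_LL^{-\gamma/8}<\infty$.

Use (11) with $\delta=\gamma/4$. If $L^2\ge m$, the bound follows from $k_L\le m^{1-\gamma}$. If $L^2<m$, cut $\mathbb Z_m$ into arcs of length between $L^2$ and $2L^2$. Suppose that $k'$ of these triples have their origin in a given arc. Their points $x$ are within distance $C(L^2+K^5)$ of one another, so for large $m$,
$$k'\le2+CL^2m^{-\gamma/4}\le CL^{2-\gamma/2}.$$
By (11), their paths $a+R_L$ cover at least $ck'L^{\gamma/4}$ cells. These cells lie within distance $CL^2$ of the arc, so each is counted for boundedly many arcs. This proves (12).

**Disturbed cells.** Call $x\in S$ *disturbed* if a key with displacement at least $K$ lands in $x+B$. Fix a small $\delta>0$, and suppose that at least $\delta j$ cells are disturbed. Choose one such key for each of them; these keys are distinct. Retaining one key per address gives a family with $A\subset O(1)$, whose origins receive at least $\delta j$ keys.

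Sum over the families, using the Cauchy–Schwarz inequality, (2), (12) and the Poisson Chernoff bound. For any $\theta>0$, the probability of at least $\delta j$ disturbed cells is at most
$$e^{-\theta\delta j/2}\Big(1+|B|\sum_{l\ge K}\exp\big(e^\theta/2-c\,\kappa(\lambda)\,l^{\gamma/8}\big)\Big)^j.$$
Choosing first $\theta$ and then $K$ large makes this at most $\lambda^j$.

**Undisturbed cells.** A *trail* from $x$ is a sequence of keys with decreasing arrival times and addresses $a_1,\dots,a_p$, where $x\in a_1+R_K$ and $a_{i+1}\in a_i+R_K-R_K$. If $p\le3K^2$, all the sets $a_i+R_K$ lie in $x+B$. The expected number of trails of length $p=3K^2$ is at most $K^{2p}/p!\le\delta$, for $K$ large.

Let $E_x$ be the event that such a trail exists, or that $x$ is occupied when only the keys with address in $x+B$ are inserted. The events $E_x$, $x\in S$, are independent, and each has probability at most $\lambda+\delta$.

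If $x$ is occupied and undisturbed, then $E_x$ holds. Indeed, suppose that no trail has length $3K^2$. Take the occupant of $x$, then the occupants of the cells it passed, and so on. By induction, all these keys land in $x+B$, have displacement less than $K$, and lie on trails from $x$. Inserted alone, they take the same cells. So $E_x$ holds by Lemma 8.

The probability in the lemma is thus at most
$$\lambda^j+\binom{|S|}{\lceil2\delta j\rceil}(\lambda+\delta)^{|S|-\lceil2\delta j\rceil}.$$
Let $\delta\to0$. ∎

*Proof of Proposition 12 (iv).* Put $s=\sqrt{z\log z}$, $b=\lceil s/\log^2z\rceil$ and $\sigma=Ks$, where $K$ is a large constant. We work on $\Omega_\sigma\cap\{G\ge z\}$.

The keys with $D_i<b$ contribute at most $C\sigma b=o(z)$ to $G$. The keys with $D_i\ge b$ have at most $\log^3z$ distinct addresses. Otherwise, by (11), some $\lceil\log^3z\rceil$ paths of length $b$ would form a core of size at least $cs\log z>C\sigma$.

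So there are a set $H$ with $|H|\le\log^3z$ and a path $a+R_j\subset O_n$ with $j\le C\sigma$, such that at least $(1-o(1))z/j$ keys hash into $H$. There are $e^{o(s)}$ choices of $(H,a,j)$. Each defines an increasing event, which by (7) we may estimate under $\mathbb P_\lambda$, with $\mu<\lambda<1$.

Let $k\ge(1-o(1))z/j\ge z^{1/2-o(1)}$. The probability that at least $k$ keys hash into $H$ is at most
$$(e|H|/k)^k\le\exp\big(-(\tfrac12-o(1))k\log z\big).$$
The values $k>3Ks/\log z$ therefore contribute at most $e^{-Ks}$. For the other values, $j\ge s/(4K)$ and $k=o(j)$.

If exactly $k$ keys hash into $H$, deleting them empties at most $k$ cells of the path. The remaining keys are independent of the deleted ones, and are dominated by the whole Poisson process. By Lemma 13, this value of $k$ contributes at most
$$\exp\Big(-(1-o(1))\big(\tfrac12k\log z+j\log(1/\lambda)\big)\Big)\le\exp\Big(-(1-o(1))\sqrt{2\log(1/\lambda)\,z\log z}\Big).$$
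Sum over $k$, take $K$ large, and let $\lambda\downarrow\mu$. ∎

### 4.3 Useful limit theorems

Fix $i$, and call *reduced* the table built without key $i$. By Lemma 8, after key $l\ge i$ the true table has exactly one cell $x_l$ more than the reduced one. The *chain* of $i$ consists of $i$ and of the keys $l>i$ that land on $x_{l-1}$ in the reduced table. All other keys have the same displacement in both tables.

**Lemma 14.** *With probability at least $1-Ce^{-cK}$, the chain has at most $K$ keys, all with displacement less than $K$.*

*Proof.* Call a cell *$k$-bad* if it lies on a path of length greater than $k$ contained in $O_n$. The reduced table is independent of $h_i$. So (8) shows that, for each fixed $y$, the cell $h_i+y$ is $k$-bad with probability at most $Ce^{-3\kappa k/4}$. If $x$ is not $k$-bad, a key that probes $x$ has displacement less than $k$, has its address in $x-R_k$, and lands in $x+R_k-R_k$.

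Split the keys into $p$ consecutive groups of size at most $\lceil n/p\rceil$, and put $k_s=2^sk$ for $0\le s\le p$. Let $B_0=R_k$. For $s\ge1$, let $B_s$ be the set of sums of at most $\beta k_s$ elements of $R_{k_s}-R_{k_s}$. Since addition is commutative, for a small constant $\beta\in(0,1/4)$ we have
$$|B_s|\le\binom{k_s+\lfloor\beta k_s\rfloor}{\lfloor\beta k_s\rfloor}^2\le e^{\kappa k_s/4}.$$
Hence $|B_0+\dots+B_s|\le ke^{\kappa k_s/2}$.

Let $Z_s$ count the keys $l>i$ of group $s$ with $h_l\in x_{l-1}-R_{k_s}$. It is dominated by a binomial variable of mean at most $2k_s/p$. Take $p=\lceil8/\beta\rceil$. With probability at least $1-Ce^{-ck}$, for every $s$, we have $Z_s\le\beta k_s$ and no cell of $h_i+B_0+\dots+B_s$ is $k_s$-bad.

On this event, induction on $l$ shows that $x_l\in h_i+B_0+\dots+B_s$ throughout group $s$. Indeed, each chain key of that group is counted by $Z_s$, and moves the extra cell by an element of $R_{k_s}-R_{k_s}$. So the chain has at most $1+2\beta k_p\le k_p$ keys, all with displacement less than $k_p$. Take $k=\lfloor2^{-p}K\rfloor$. ∎

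**Lemma 15.** *We have $cm\le V\le Cm$ and $\operatorname{Var}F=V+o(m)$.*

*Proof.* On the event of Lemma 14, deleting key $i$ changes $d$ by at most $K^2$. The Efron–Stein inequality gives $V\le Cm$.

For the lower bound, condition on the first $i-1$ keys. Let $w(x)$ be the number of addresses that lead to the empty cell $x$, so that $\sum_xw(x)=m$. Given that key $i$ lands on $x$, its displacement is uniform on $w(x)$ distinct integers and does not affect later keys. So the $i$th increment of the Doob martingale of $d$ has conditional variance at least
$$\sum_x\frac{w(x)}m\cdot\frac{w(x)^2-1}{12}\ge\frac1{12}\Big(\frac{m^2}{(m-i+1)^2}-1\Big),$$
by convexity. Summing over $i$ gives $V\ge cm$. The last claim follows from $\mathbb EG^2\to0$. ∎

Let $M=F-\mathbb EF$. Write $\Delta_i$ for the increments of its Doob martingale and $v_i$ for their conditional variances.

**Lemma 16.** *We have $|\Delta_i|\le2T^2$. Moreover, for each $\gamma\in(0,1)$, we have $\sum_iv_i=V+o(m)$ outside an event of probability $\exp(-m^{1-\gamma})$.*

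*Proof.* Fix $i$. Let $X(O)\ge0$ be the increase of $F$ caused by key $i$ when $O_{i-1}=O$. It is a function of $h_i,\dots,h_n$. A later key $l$ contributes at most $T$ to it, and contributes only if $x_{l-1}\in h_l+R_T$. The latter event has conditional probability $T/m$. Hence $\|X(O)\|_2\le CT^2$, and $\varphi(O,h):=\mathbb E[X(O)\mid h_i=h]$ lies in $[0,2T^2]$.

The increment $\Delta_i$ is $\varphi(O_{i-1},h_i)$ minus its average over $h_i$. This proves the first claim, and shows that $v_i=v_i(O_{i-1})$ with $v_i(O)=\operatorname{Var}\varphi(O,h_i)$.

**Stability.** Take $K=\lceil\sqrt{\log m}\rceil$. Let $\mathcal B$ be the event that the conclusion of Lemma 14 fails, or that the final reduced table contains a path of length $T$. Then $\mathbb P(\mathcal B)\le Ce^{-cK}$. Call $O$ *regular* if $\mathbb P(\mathcal B\mid O_{i-1}=O)\le4Ce^{-cK}$. By Markov's inequality, $O_{i-1}$ is regular with probability at least $3/4$.

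Outside $\mathcal B$, the chain probes only cells of $h_i+B$, where $B$ is the set of sums of at most $K$ elements of $R_K-R_K$. Note that $|B|\le K^{2K}=m^{o(1)}$.

Let $O$ be regular, and let $|O'|=|O|$ and $|O\triangle O'|\le k:=m^{1-\gamma/3}$. Run the reduced tables from $O$ and $O'$ with the same addresses. Their symmetric difference never grows in size, because a key that changes it removes one cell from it and adds at most one. Let $\mathcal D$ be the set of cells that ever belong to it.

While the table started from $O$ contains no path of length $T$, a key can change the difference only if its first $T$ probes meet it. So the expectation of $|\mathcal D|$, restricted to the event that no such path appears, is at most $k(1+T)$. Both $\mathcal D$ and this event are independent of $h_i$.

If the chain started from $O$ probes no cell of $\mathcal D$, then $X(O)=X(O')$. This follows by induction on the keys. A chain key sees the same cells in both systems. A key outside the chain leaves the extra cell empty in one reduced table, hence in both. Consequently
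$$\mathbb P\big(X(O)\ne X(O')\big)\le4Ce^{-cK}+\frac{|B|\,k(1+T)}m\le C'e^{-cK}.$$
By the Cauchy–Schwarz inequality, $|v_i(O)-v_i(O')|\le CT^4e^{-cK/2}=o(1)$, uniformly.

**Concentration.** Let $\bar v_i$ be a median of $v_i$. Consider the sequences $(h_1,\dots,h_{i-1})$ for which $O_{i-1}$ is regular and $v_i\le\bar v_i$, and those for which it is regular and $v_i\ge\bar v_i$. Each of these two sets has probability at least $1/4$. By the bounded differences inequality, a random sequence is within Hamming distance $k/2$ of both, except with probability $2e^{-ck^2/m}$.

By Lemma 8, changing one address changes $O_{i-1}$ in at most two cells. So $v_i=\bar v_i+o(1)$ for all $i$, outside an event of probability $\exp(-m^{1-\gamma})$. Taking expectations gives $\sum_i\bar v_i=\operatorname{Var}F+o(m)$, and Lemma 15 concludes. ∎

The next proposition uses the usual change of measure for martingales (see [1]). Its second part decouples $F$ from $G$.

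**Proposition 17.** *Let $\gamma\in(0,1)$ and $|\theta|\le m^{-\gamma}$. There is a probability $\mathbb Q$ such that, uniformly over events $\mathcal A$,*
$$\mathbb E[e^{\theta M};\mathcal A]=e^{(1+o(1))\theta^2V/2}\,\mathbb Q(\mathcal A)+O\big(e^{-m^{1-\gamma}}\big).\tag{13}$$
*Moreover, for small fixed $\delta>0$, for $n/3\le n'\le n$ and for all $x$,*
$$\mathbb P(G_{\lfloor(1-\delta)n'\rfloor}\ge x)-e^{-c_\delta m}\le\mathbb Q(G_{n'}\ge x)\le\mathbb P(G_{\lfloor(1+\delta)n'\rfloor}\ge x)+e^{-c_\delta m}.\tag{14}$$

*Proof.* Let $\psi_i=\log\mathbb E[e^{\theta\Delta_i}\mid h_1,\dots,h_{i-1}]$, and set $d\mathbb Q/d\mathbb P=\exp(\theta M-\sum_i\psi_i)$. Since $\theta T^2\to0$, we have $\psi_i=(1+o(1))\theta^2v_i/2$ uniformly. Let $\Gamma$ be the exceptional event of Lemma 16, applied with $\gamma/2$. Outside $\Gamma$, we have $\sum_i\psi_i=(1+o(1))\theta^2V/2$. By the Cauchy–Schwarz and Azuma inequalities,
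$$\mathbb Q(\Gamma)\le\mathbb E[e^{\theta M};\Gamma]\le\exp\big(CT^4m^{1-2\gamma}-m^{1-\gamma/2}/2\big).$$
This proves (13).

Under $\mathbb Q$, every conditional probability of $h_i$ given the past is $(1+o(1))/m$. We can therefore extract the addresses from an independent uniform sequence by rejection sampling, with a constant acceptance rate $1-o(1)$. Conversely, we can thin them to an independent uniform sequence, with a constant retention rate $1-o(1)$. Since $\{G\ge x\}$ is increasing, binomial tail bounds give (14). ∎

## 5 Proofs: sparse tables

Recall that $d-\mathbb Ed=M+G-\mathbb EG$, with $G\ge0$ and $\mathbb EG\to0$.

### 5.1 Standard deviations – Theorem 4

Lemma 15 gives the order of $V$. By Lemma 16, the increments of $M$ are uniformly $o(\sqrt V)$, and $\sum_iv_i/V\to1$ in probability. The martingale central limit theorem applies to $M$, and $G\to0$ in probability. ∎

### 5.2 Moderate deviations – Theorem 5

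Let $\sqrt m\ll z\le m^{1-\gamma}$. Apply (13) with $\theta=xz/V$, for each $x\in\mathbb R$. By the Gärtner–Ellis theorem,
$$M/z\ \text{ satisfies a large deviation principle with speed }z^2/V\text{ and rate }y^2/2.\tag{15}$$

Let $\mathcal A=\{G<\delta z\}$. By (14) and Proposition 12 (i), $\mathbb Q(\mathcal A)\to1$ for each $x$. So (15) also holds conditionally on $\mathcal A$. The lower tail follows from
$$\mathbb P\big(M\le-(1+\delta)z,\ \mathcal A\big)\le\mathbb P(d-\mathbb Ed\le-z)\le\mathbb P(M\le-z+1).$$
For the upper tail, we have
$$\mathbb P(M\ge z+1)\le\mathbb P(d-\mathbb Ed\ge z)\le\mathbb P\big(M\ge(1-\delta)z\big)+\mathbb P(G\ge\delta z).\tag{16}$$
If $z\ll m^{2/3}$, the last term is negligible by Proposition 12 (i). Let $\delta\to0$. ∎

### 5.3 Upper deviations – Theorem 6

Write $g=g_{\rm lin}$ for (i) and $g=g_{\rm quad}$ for (ii) and (iii). We must bound the probability from above in (i) and (iii), and from below in (ii). Put $a=z^2/V$. By passing to subsequences, we may assume that $a/g$ converges in $[0,\infty]$.

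**Case $a/g\to0$.** Here $I(z,g)\sim a/2$ and $z\le m^{2/3}\log m$. The claims follow from (15), (16) and Proposition 12.

**Case $a/g\to\infty$.** Here $I(z,g)\sim g$. For any constant $K$, apply (15) at the level $\sqrt{KgV}=o(z)$. This gives $\mathbb P(|M|\ge\delta z)\le e^{-(K/2-o(1))g}$. So $M$ is negligible, and the claims follow from Proposition 12 at the levels $(1\pm2\delta)z$.

**Case $a\asymp g$, upper bound.** Now $z\le m^{2/3}\log m$, so (13) applies to $\theta=O(z/V)$ with $\gamma=1/4$. Its error term is negligible at speed $a$.

Let $1/\delta$ be an integer. If $d-\mathbb Ed\ge z$, then either $G\ge z$, or there is $t\in\{0,\delta,\dots,1-\delta\}$ with $G\ge tz$ and $M\ge(1-t-\delta)z$. By (13) with $\theta=(1-t-\delta)z/V$, the latter event has probability at most
$$e^{-(1-t-\delta)^2a/2+o(a)}\,\mathbb Q(G\ge tz),$$
up to a negligible term. By (14), Proposition 12 and the continuity of the rates in $\mu$, we have $\mathbb Q(G\ge tz)\le e^{-g\sqrt t+o(a)}$. Sum over $t$ and let $\delta\to0$.

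**Case $a\asymp g$, lower bound.** Fix $t\in(0,1]$. The functions
$$\lambda\mapsto-g^{-1}\log\mathbb P(G_{\lfloor\lambda m\rfloor}\ge tz)$$
are nonincreasing on $(\mu/2,\mu)$, and are bounded by Proposition 12 (iii). By Helly's theorem, they converge along a further subsequence to a function $\phi$ with
$$\phi(\lambda)\le\sqrt{t\log(1/\lambda)/\log(1/\mu)}.$$

Let $\lambda$ be a continuity point of $\phi$, and let $\mathcal A=\{G_{\lfloor\lambda m\rfloor}\ge tz\}$. By (14), $\mathbb Q(\mathcal A)=e^{-\phi(\lambda)g+o(a)}$ for every $\theta=xz/V$. By (13) and the Gärtner–Ellis theorem, (15) therefore holds conditionally on $\mathcal A$. Since $G\ge tz$ on $\mathcal A$,
$$\mathbb P(d-\mathbb Ed\ge z)\ge\mathbb P\big(\mathcal A,\ M\ge(1-t)z+1\big)\ge\exp\Big(-\phi(\lambda)g-\frac{(1-t)^2a}2-o(a)\Big).$$
Let $\lambda\uparrow\mu$ along continuity points, and optimize over $t$. ∎
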